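\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{dem}{\vskip 2mm\noindent\textbf{Proof:}}{\hfill$\square$\vskip 2mm}

\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the absence of percolation for the line segment model
with unbounded velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unilateral line segment model, a segment grows from each point of a
planar Poisson point process, in a uniform direction and with a random velocity,
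until its tip meets another segment. Coupier, Dereudre and Le Stum (Theorem 3.2
in \cite{CDL21}) proved that this model does not percolate when the velocity has
a super exponential moment. We give a short and self-contained proof, valid as
soon as the velocity has moments of all orders. It rests on the Mecke formula and
union bounds, and needs no shield, auxiliary model or mass transport. It also
shows that the probability for a cluster to cross a large annulus decays faster
than any power of the radius.
\end{abstract}

\section{Introduction}

Attach to each point of a homogeneous Poisson point process in $\R^2$ a uniform
direction and an independent velocity, distributed as a positive random variable
$V$. From time $0$ on, each point emits a segment with this direction and this
velocity, and a segment is frozen when its tip runs into another one. For
constant velocities, Daley, Ebert and Last \cite{DEL} constructed systems of this
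kind and conjectured that the frozen segments form no unbounded connected set.
This was proved by Hirsch (Theorem 3 in \cite{Hirsch}) for a variant with four
directions, and by Coupier, Dereudre and Le Stum \cite{CDL20} for uniform
directions. The same authors then treated unbounded velocities, under the
assumption $\E(\exp(V^s))<\infty$ for some $s>1$ (Theorem 3.2 in \cite{CDL21}).
The purpose of this note is to give a simpler proof of this last theorem.

The closest later work is due to Coupier, Dereudre and Gou\'er\'e \cite{CDG}.
They deal with general continuous paths, and for segments they only need
$\E(V^2)<\infty$ (Proposition 7 in \cite{CDG}). We assume that all the moments of
$V$ are finite. This covers the theorem of \cite{CDL21} entirely, but not the
more general one of \cite{CDG}.

The known proofs share an idea, which goes back to \cite{Hirsch,CDL20} and which
we also borrow. Go from a segment to the one which stops it, and iterate. A tiny
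loop of new segments, placed just before one of the impact points, ends this
sequence and disturbs nothing else. In \cite{Hirsch,CDL20,CDL21,CDG} the size of
the loop is fixed, and one shows that an infinite sequence would leave room for it
infinitely often. This requires a control of the dependencies in the whole plane,
where arbitrarily long and quick segments occur, and most of the work lies there.
In \cite{CDL21} it is done with hexagonal shields, a Boolean model of polluted
blocks, and the theorems of \cite{LSS} and \cite{Gouere}. In \cite{CDG} it is
done with an augmented model, whose grains are bounded by a multi-scale
first-passage estimate, with a family of local scenarios, and with a second
multi-scale argument coming from \cite{Gouere}.

Our observation is that this control becomes unnecessary if the loop is allowed
to shrink as the window of observation grows. In a window of radius $R$, with
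overwhelming probability, no segment is longer than $L=R^{1/100}$. The room
available near an impact point can then be read from the \emph{straight lines}
carried by the germs at distance $O(L)$, with no reference to the dynamic. This
room is a negative power of $L$, so each opportunity to add a loop has a small
weight, of order $L^{-72}$. But a sequence crossing the window meets of the order
of $R/L$ opportunities, and their total weight is a positive power of $R$. The
resulting bound is strong enough to replace the mass transport principle as well.
Let us mention that, in the model with four directions, an exponential tail for
the length of the sequence is indicated in \cite{Hirsch}.

The model is defined in Section 2 and the results are stated in Section 3.
Section 4 constructs the dynamic, so that nothing has to be taken from the papers
above. Section 5 contains the proof of the absence of percolation.

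\section{The stopped line segment model}

\subsection{The line segment model}

A \textbf{marked point} is a triplet
$x=(\xi_x,\theta_x,v_x)\in\R^2\times[0,2\pi)\times(0,\infty)$, made of a
\textbf{germ}, a direction and a velocity. We write
$$
x(t):=\xi_x+t\,v_x(\cos\theta_x,\sin\theta_x),\qquad t\ge0,
$$
and we denote by $\Delta_x$ the straight line containing this trajectory. Let
$\X$ be a Poisson point process of marked points with intensity
$\nu:=\lambda\,\mathrm{Leb}\otimes\Xi\otimes\mu$, where $\lambda>0$, $\Xi$ is the
uniform distribution on $[0,2\pi)$ and $\mu$ is the law of $V$. The set of marked
points of $\X$ with germ in $\Lambda\subset\R^2$ is written $\X_\Lambda$. The
\textbf{typical point} is $\gamma:=(0,\Theta,V)$, where $(\Theta,V)$ has law
$\Xi\otimes\mu$ and is independent of $\X$. The open disk with center $w$ and
radius $r$ is written $B(w,r)$.

The only result that we quote is the Mecke formula (Theorem 4.4 in \cite{LP}):
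for $k\ge1$ and any measurable $F\ge0$,
\begin{equation}\label{mecke}
\E\sum_{\substack{y_1,\dots,y_k\in\X\\ \text{distinct}}}F(y_1,\dots,y_k,\X)
=\int\E\,F\big(y_1,\dots,y_k,\X\cup\{y_1,\dots,y_k\}\big)\,d\nu^{\otimes k}.
\end{equation}
It implies that an almost sure property of $\X$ is a.s.\ shared by
$\X\cup\{y_1,\dots,y_k\}$ for $\nu^{\otimes k}$-almost all $(y_1,\dots,y_k)$, and
by $\X\cup\{\gamma\}$ if the property is translation invariant. It also shows
that $\X$ is a.s.\ \textbf{generic}: no two lines $\Delta_x$ are parallel, no
three are concurrent, and $x(t)\ne y(t)$ for all $x\ne y$ and $t\ge0$.

\subsection{Stopped explorations}

\begin{defin}\label{def:stop}
Let $\varphi$ be a set of marked points. A function $f:\varphi\to(0,\infty]$ is a
\textbf{stopped exploration} of $\varphi$ if:
\begin{itemize}
\item[$(i)$] the \textbf{grains} $x([0,f(x)))$, $x\in\varphi$, are pairwise
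disjoint;
\item[$(ii)$] whenever $f(x)<\infty$, there are $y\in\varphi\setminus\{x\}$ and
$0\le s<\min\{f(x),f(y)\}$ such that $x(f(x))=y(s)$.
\end{itemize}
\end{defin}

The inequality $s<f(x)$ says that $y$ was the first to reach the impact point. It
is built into the dynamical construction of \cite{CDL21}, and we make it part of
the definition, as in \cite{Hirsch,CDG}. By $(i)$, the point $y$ in $(ii)$ is
unique. We call it the \textbf{stopping point} of $x$ and denote it by $h(x)$.

\section{Results}

\subsection{Existence of the stopped model}

The following statement is known (Corollary 3.1 in \cite{CDL21} with a fourth
moment, and \cite{CDG} with a second moment). A direct proof is given in
Section~\ref{sec:ex}.

\begin{theo}\label{theo:ex}
If $\E(V^2)<\infty$, then $\X$ a.s.\ admits a unique stopped exploration $f$.
\end{theo}

\subsection{Absence of percolation}

Let $\Sigma$ be the union of the grains of $\X$. The model \textbf{percolates} if
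$\Sigma$ has an unbounded connected component. The \textbf{clusters} are the
connected components of the non oriented graph on $\X$ with edges $\{x,h(x)\}$.
A function of $R$ is said \textbf{negligible} if it is $O(R^{-q})$ as
$R\to\infty$, for every $q>0$.

\begin{theo}\label{theo:perco}
Assume that $\E(V^q)<\infty$ for all $q>0$, which holds in particular if
$\E(\exp(V^s))<\infty$ for some $s>1$. Then a.s.\ every grain is stopped, every
cluster is finite, and the model does not percolate. Moreover, the probability
that some cluster contains two marked points $x,x'$ with $|\xi_x|\le R$ and
$|\xi_{x'}|>3R$ is negligible.
\end{theo}

\section{Proof of Theorem \ref{theo:ex}}\label{sec:ex}

We use descending chains, the classical tool for lilypond models
\cite{HM,DL,DEL}. An ordered pair $(x,y)$ of distinct points of $\X$ is a
\emph{crossing} if $x(t)=y(s)$ for some $0\le s<t$. These two times are unique
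and are denoted by $t_{xy}$ and $s_{xy}$. Since $\X$ is generic, conditions $(i)$
and $(ii)$ together are equivalent to
\begin{equation}\label{fix}
f(x)=\min\{t_{xy}:\ (x,y)\text{ is a crossing and }s_{xy}<f(y)\}
\quad\text{for all }x\in\X,
\end{equation}
with $\min\emptyset=\infty$. Indeed, $(i)$ says that $f(x)$ is a lower bound of
this set, and $(ii)$ says that $f(x)$ belongs to it when finite.

Given $x$ and $T>0$, a \emph{chain from $(x,T)$} is a sequence
$x_0=x,x_1,\dots,x_n$ such that each $(x_{i-1},x_i)$ is a crossing, with times
$t_i$ and $s_i$ satisfying
$$
T\ge t_1>s_1\ge t_2>s_2\ge\dots\ge t_n>s_n\ge0 .
$$
Once $x_{i-1}$, $\theta_{x_i}$ and $v_{x_i}$ are fixed, the germ of $x_i$ is an
affine function of $(t_i,s_i)$ whose Jacobian is at most $v_{x_{i-1}}v_{x_i}$ in
absolute value. By \eqref{mecke}, the mean number of chains from $(x,T)$ with $n$
steps and distinct points is therefore at most
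$$
\lambda^n\,v_x\,\E(V)\,\E(V^2)^{n-1}\,\frac{T^{2n}}{(2n)!},
$$
which is summable in $n$. So a.s., for all $x\in\X$ and all $T$, there are
finitely many chains from $(x,T)$ with distinct points. Erasing the part of a
chain between two visits to the same point leaves a chain. Hence the chains from
$(x,T)$ involve only finitely many points. No chain uses a crossing twice, so
these chains are finite in number.

Consequently the following recursive rule terminates, and determines a unique set
of crossings: \emph{$(x,y)$ is active if and only if there is no active crossing
$(y,z)$ with $t_{yz}\le s_{xy}$.} Let $f(x)$ be the smallest $t_{xy}$ over the
active crossings $(x,y)$, or $\infty$ if there is none. The minimum is attained,
since finitely many $t_{xy}$ lie below any given $T$. The rule now says that
$(x,y)$ is active if and only if $s_{xy}<f(y)$, so $f$ solves \eqref{fix}.
Conversely, if $f'$ solves \eqref{fix}, then the crossings with $s_{xy}<f'(y)$
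obey the rule. They are thus the active ones, and $f'=f$. \hfill$\square$

\medskip
This construction is measurable and commutes with translations.

\section{Proof of Theorem \ref{theo:perco}}

From now on, $V$ has moments of all orders. Multiplying all the velocities by a
constant does not change the grains, so we may assume that $\mu([1,2])>0$. The
letters $c$ and $C$ stand for positive constants depending only on $\lambda$ and
$\mu$. The \textbf{segment} $S(x)$ is the closure of the grain of $x$, and
$\ell(x):=v_xf(x)$ is its length. To a large real number $R$ we associate
\begin{equation}\label{scales}
L:=R^{1/100},\qquad \eps:=L^{-6},\qquad m:=\lceil R/(5L)\rceil .
\end{equation}

\subsection{Sketch of the proof}

Outside an event of negligible probability, the segments meeting $B(0,3R)$ have
length at most $L$ (Step 1), and the lines $\Delta_x$ are in general position, with
margin $\eps$, around half of the blocks of any long path of blocks (Step 2). A
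segment starting from such a block can be stopped by a loop of three new marked
points, which may be chosen in a set of measure $c\,\eps^{12}$ (Step 3). Now the
sequence $x,h(x),h(h(x)),\dots$ ends in at most one loop. The Mecke formula then
shows that it is much less likely to reach distance $2R$ than distance $R$
(Step 4).

\subsection{Segments are short (Step 1)}

\begin{lem}\label{lem:length}
In $\X\cup\{\gamma\}$, the length $\ell(\gamma)$ has moments of all orders.
\end{lem}

\begin{dem}
Let $n\ge3$ be an integer. Call $z([0,1])$ the \emph{initial piece} of a marked
point $z$, and say that $z$ is \emph{quick} if $v_z>n$. We condition on $\gamma$.
For $1\le i\le n$, let $B_i$ be the disk of radius $2$ centered on the ray
$\gamma([0,\infty))$ at distance $4ni$ from the origin. Let $Z_i$ be the set of
non-quick marked points whose initial piece meets $B_i$. Let $Y_i\subset Z_i$
consist of those with velocity in $[1,2]$ whose initial piece is included in
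$B_i$ and meets the ray.

The germs of $Z_i$ lie within distance $n+2$ of the center of $B_i$, so the sets
$Z_i$ are disjoint. Moreover $\nu(Z_i)\le\lambda\,\E(4\pi+4V)$, and $\nu(Y_i)$ is
positive and does not depend on $i$, $n$ or $\gamma$. The events
$$
A_i:=\{\X\cap Z_i\text{ consists of a single point, which belongs to }Y_i\}
$$
are therefore independent, with probability $\nu(Y_i)e^{-\nu(Z_i)}\ge c$.

Suppose that $\gamma$ is not quick, that no initial piece of a quick point of
$\X$ meets $B_1\cup\dots\cup B_n$, and that some $A_i$ occurs, with
$\X\cap Z_i=\{z\}$. Then the initial piece of $z$ meets no other initial piece of
$\X\cup\{\gamma\}$, so $f(z)>1$ by $(ii)$. By $(i)$, the grain of $\gamma$ avoids
$z([0,1])$, whence $\ell(\gamma)\le4n^2+2$. We obtain
$$
\P\big(\ell(\gamma)>4n^2+2\big)\le\P(V>n)
+n\lambda\,\E\big((4\pi+4V)\ind_{\{V>n\}}\big)+(1-c)^n ,
$$
which is a negligible function of $n$.
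\end{dem}

In particular, a.s.\ every grain of $\X$ is stopped. The next lemma passes from
the typical point to a whole window. It will be used twice.

\begin{lem}\label{lem:window}
Let $W(x)=W(x,\X)\ge0$ be measurable and invariant under simultaneous
translations of $x$ and $\X$. Assume that $W_0:=W(\gamma,\X\cup\{\gamma\})$ has
moments of all orders, and let $\alpha>0$. Then the probability that some
$x\in\X$ satisfies both $W(x)>R^\alpha$ and $|\xi_x|\le3R+W(x)$ is negligible.
\end{lem}

\begin{dem}
By \eqref{mecke} and translation invariance, the mean number of such points is
$\lambda\pi\,\E\big((3R+W_0)^2\ind_{\{W_0>R^\alpha\}}\big)$, which is negligible.
\end{dem}

Taking $W(x)=\max\{\ell(x),v_x\}$ and $\alpha=1/100$, we see that the event
$$
\mathcal A_R:=\{\text{every }x\in\X\text{ such that }S(x)\text{ meets }B(0,3R)
\text{ has }\ell(x)\le L\text{ and }v_x\le L\}
$$
fails with negligible probability. It follows that a.s.\ each bounded set meets
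only finitely many segments.

\subsection{Most blocks are in general position (Step 2)}

This step does not involve the dynamic. The \textbf{blocks} are the squares
$3L(k+[0,1)^2)$, $k\in\mathbf Z^2$. For a block $\Lambda$, let $\Lambda^+$ be the
union of $\Lambda$ and of its eight neighbours. A \textbf{path} is a sequence of
distinct blocks, each being one of the eight neighbours of the previous one.

\begin{defin}\label{def:good}
A block $\Lambda$ is \textbf{good} if, for all distinct $x,y\in\X_{\Lambda^+}$,
\begin{itemize}
\item[$(a)$] $|\sin(\theta_x-\theta_y)|\ge\eps$;
\item[$(b)$] the germ $\xi_x$ is at distance at least $\eps$ from $\Delta_y$;
\item[$(c)$] the point $\Delta_x\cap\Delta_y$ is at distance at least $\eps$ from
$\Delta_z$, for every $z\in\X_{\Lambda^+}\setminus\{x,y\}$.
\end{itemize}
Otherwise it is \textbf{bad}.
\end{defin}

Let $\mathcal B_R$ be the event that every path of $m$ blocks whose first block
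meets $B(0,3R)$ contains at least $m/2$ good blocks.

\begin{lem}\label{lem:peierls}
The event $\mathcal B_R$ fails with negligible probability.
\end{lem}

\begin{dem}
We count the violations of Definition \ref{def:good} with \eqref{mecke}. The mean
number of pairs violating $(a)$ is at most $CL^4\eps$. A strip of width $2\eps$
covers an area at most $CL\eps$ of $\Lambda^+$. A violation of $(b)$ forces
$\xi_x$ into such a strip, determined by $y$. A violation of $(c)$ forces $\xi_z$
into such a strip, determined by $x$, $y$ and $\theta_z$. So a block is bad with
probability
$$
\beta\le C(L^4+L^3+L^5)\,\eps\le 3C/L .
$$
We finish with a Peierls argument. There are at most $CR^28^m$ paths to consider.
If one of them has more than $m/2$ bad blocks, then at least $m/18$ of these have
the same index $k$ modulo $3\mathbf Z^2$. Blocks with congruent indices have
disjoint sets $\Lambda^+$, so they are bad independently. Summing over the subsets
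of the path, we get $\P(\mathcal B_R^c)\le CR^2\,(16\,\beta^{1/18})^m$. This is
at most $CR^22^{-m}$ for large $R$.
\end{dem}

\subsection{Stopping a segment with a small loop (Step 3)}

A \textbf{loop} is a cycle of the map $h$. We use the triangular loops of
\cite{CDL20,CDL21}, and we keep track of their measure.

\begin{defin}\label{def:free}
Let $x\in\X$ be stopped by $y=h(x)$ at the point $p=x(f(x))$. We say that $x$ is
\textbf{free} if $v_x\le1/\eps$, $\ell(x)\ge\eps$,
$|\sin(\theta_x-\theta_y)|\ge\eps$, and $B(p,\eps)$ meets no segment other than
$S(x)$ and $S(y)$.
\end{defin}

\begin{lem}\label{lem:trap}
A.s., for every free $x\in\X$, there is a set $T_x$ of triplets of marked points
with $\nu^{\otimes3}(T_x)\ge c\,\eps^{12}$ and with the following property. For
$(y_1,y_2,y_3)\in T_x$, the configuration $\X\cup\{y_1,y_2,y_3\}$ has a unique
stopped exploration, in which $\{y_1,y_2,y_3\}$ is a loop, $x$ is stopped by one
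of the $y_i$, and every other point of $\X$ keeps its stopping point.
\end{lem}

\begin{dem}
Indices are taken modulo $3$. Say that $(y_1,y_2,y_3)$ is a \emph{$(w,r)$-trap}
if the configuration $\{y_1,y_2,y_3\}$ alone has a stopped exploration such that
each $y_i$ is stopped by $y_{i+1}$ before time $r$, the three segments lie in
$B(w,r)$, and $w$ is interior to the triangle formed by the three impact points.
The union $K$ of the three grains is then compact and contains the boundary of
this triangle.

Let $a_1a_2a_3$ be an equilateral triangle with center $0$ and side $1/2$. Let
$y_i$ start from $a_i-\frac14(a_{i+1}-a_i)$ and head for $a_{i+1}$, with any
velocity in $[1,2]$. It passes $a_i$ by time $1/8$, and it reaches $a_{i+1}$ at a
time in $[5/16,5/8]$. So $(y_1,y_2,y_3)$ is a $(0,1)$-trap, and it remains one
under small perturbations of the germs and directions. Hence the $(0,1)$-traps
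have $\nu^{\otimes3}$-measure $\kappa>0$. Applying $\xi\mapsto w+r\xi$ to the three
germs multiplies all lengths and times by $r$. Thus the $(w,r)$-traps have measure
$\kappa r^6$.

Now let $x$, $y$ and $p$ be as in Definition \ref{def:free}. Let $w$ be the point
of $S(x)$ at distance $\eps/2$ from $p$, and let $r:=\eps^2/4$. The disk $B(w,r)$
is included in $B(p,\eps)$. It misses $\Delta_y$, because $w$ is at distance at
least $\eps^2/2$ from this line. So it meets no segment other than $S(x)$.
Moreover it is at distance at least $\eps/4$ from $\xi_x$, so $x$ does not enter
it before time $\eps/(4v_x)\ge r$.

Let $T_x$ be the set of $(w,r)$-traps, disjoint from $\X$, for which
$\X\cup\{y_1,y_2,y_3\}$ has a unique stopped exploration. By Theorem
\ref{theo:ex} and \eqref{mecke}, a.s.\ only a null set of traps is discarded, so
$\nu^{\otimes3}(T_x)=\kappa\,4^{-6}\eps^{12}$. Given a trap in $T_x$, define $f'$ as
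follows: the $y_i$ keep the lifetimes that they have alone, $f'(x)$ is the first
time $t$ such that $x(t)\in K$, and $f'=f$ on $\X\setminus\{x\}$. Since $x$ has to
enter the triangle to reach $w$, we have $r\le f'(x)<f(x)$.

Condition $(i)$ holds for $f'$, because $K\subset B(w,r)$ misses the shortened
grain of $x$ and all the other grains of $\X$. Condition $(ii)$ holds for the
$y_i$, and it holds for $x$ because $K$ is completed before time $r$. It could
fail for another point of $\X$ only if its impact point belonged to the erased
piece $x([f'(x),f(x)))$. But this piece lies in
$(B(p,\eps)\cap\Delta_x)\setminus\{p\}$, which meets no segment of $\X$ other than
$S(x)$. So $f'$ is the stopped exploration of $\X\cup\{y_1,y_2,y_3\}$, and it has
the required properties.
\end{dem}

\subsection{Forward sets do not go far (Step 4)}

The \textbf{Forward set} of $x\in\X$ and its \textbf{range} are
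$$
\For(x):=\{x,h(x),h(h(x)),\dots\},\qquad
D(x):=\sup_{y\in\For(x)}|\xi_y-\xi_x|\in[0,\infty].
$$
A Forward set contains at most one loop. Let $Q:=[0,1]^2$, and let $D_0$ be the
range of $\gamma$ in $\X\cup\{\gamma\}$. We set
$$
U(R):=\#\{x\in\X_Q:\ D(x)>R\},\qquad u(R):=\E\,U(R)=\lambda\,\P(D_0>R),
$$
where the last equality comes from \eqref{mecke}.

\begin{prop}\label{prop:range}
There is a negligible function $e$ such that, for all large $R$,
\begin{equation}\label{rec}
u(2R)\le6R^{-1/4}\,u(R)+e(R).
\end{equation}
Consequently, $D_0$ has moments of all orders.
\end{prop}

\begin{dem}
Let $R$ be large. Assume that $\mathcal G_R:=\mathcal A_R\cap\mathcal B_R$ occurs,
and let $x\in\X_Q$ satisfy $D(x)>2R$. Put $x_0:=x$ and $x_{k+1}:=h(x_k)$, and write
$\xi_k$ for the germ of $x_k$. Let $a$ and $b$ be the first indices such that
$|\xi_a-\xi_0|>R$ and $|\xi_b-\xi_0|>2R$. The points $x_0,\dots,x_b$ are distinct,
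since the sequence visits no new point after a repetition.

\emph{At least $m/2$ of the points $x_a,\dots,x_b$ are free.} For $k<b$, the
event $\mathcal A_R$ gives $\ell(x_k)\le L$. Then $S(x_{k+1})$ meets $B(0,3R)$, so
$\ell(x_{k+1})\le L$ and $|\xi_{k+1}-\xi_k|\le2L$. Consecutive germs thus lie in
equal or neighbouring blocks, and $|\xi_b-\xi_a|\ge R-2L$. From the blocks of
$\xi_a,\dots,\xi_b$, extract a path joining the first one to the last one. It has
at least $(R-2L)/(3\sqrt2L)\ge R/(5L)$ blocks, hence at least $m$. By
$\mathcal B_R$, at least $m/2$ of the germs $\xi_a,\dots,\xi_b$ lie in good blocks.

Let $\xi_k$ be one of them, let $\Lambda$ be its block and let $p$ be the impact
point of $x_k$. We have $v_{x_k}\le L\le1/\eps$ and $B(p,\eps)\subset B(0,3R)$. By
$\mathcal A_R$, any segment meeting $B(p,\eps)$ has its germ within distance
$2L+\eps<3L$ of $\xi_k$, hence in $\Lambda^+$. This applies in particular to
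$S(x_{k+1})$. Conditions $(a)$, $(b)$ and $(c)$ for the pair $(x_k,x_{k+1})$ now
show that $x_k$ is free.

\emph{Counting the loops.} Given three marked points and a configuration
$\varphi$, let $F(y_1,y_2,y_3,\varphi)$ be the number of points of $\varphi$ with
germ in $Q$ whose range in $\varphi$ exceeds $R$, and whose Forward set in
$\varphi$ has $\{y_1,y_2,y_3\}$ as its loop. (We set $F=0$ unless $\varphi$ has a
unique stopped exploration, with finite values.) Each point is counted by at most
$3!$ ordered triplets of distinct points, so \eqref{mecke} gives
\begin{equation}\label{upper}
\E\int F\big(y_1,y_2,y_3,\X\cup\{y_1,y_2,y_3\}\big)\,d\nu^{\otimes3}\le6\,u(R).
\end{equation}
On the other hand, let $x$ be as above and let $x_k$ be free, with $a\le k\le b$.
After the addition of a triplet of $T_{x_k}$, the Forward set of $x$ becomes
$\{x_0,\dots,x_k,y_1,y_2,y_3\}$. It still contains $x_a$, so $x$ is counted by $F$.
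This Forward set also determines $k$, so the sets $T_{x_k}$ are disjoint. By
\eqref{scales}, their union has measure at least
$$
\frac m2\,c\,\eps^{12}\ge\frac{c}{10}\,R\,L^{-73}=\frac{c}{10}\,R^{27/100}
\ge R^{1/4}.
$$
Summing over $x$, we find that the integral in \eqref{upper} is at least
$R^{1/4}\,U(2R)$ on $\mathcal G_R$. Since $U(2R)\le\#\X_Q$, inequality \eqref{rec}
follows with
$$
e(R):=\E\big(\#\X_Q\,\ind_{\mathcal G_R^c}\big)
\le\big((\lambda+\lambda^2)\,\P(\mathcal G_R^c)\big)^{1/2},
$$
which is negligible by Steps 1 and 2.

Finally, fix $q>0$ and let $g(R):=R^qu(R)$. By \eqref{rec}, there is $R_0$ such
that $g(2R)\le\frac12g(R)+1$ for $R\ge R_0$. As $u\le\lambda$, the function $g$ is
bounded on $[R_0,2R_0]$, and therefore on $[R_0,\infty)$. So $u$ is negligible.
\end{dem}

\subsection{Conclusion}

Having intersecting Forward sets is an equivalence relation, and it holds between
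$x$ and $h(x)$. So it holds between any two points $x,x'$ of a cluster, which gives
$|\xi_x-\xi_{x'}|\le D(x)+D(x')$. If moreover $|\xi_x|\le R$ and $|\xi_{x'}|>3R$,
then either $D(x)>R$, or $D(x')\ge|\xi_{x'}|-2R>R$. In both cases some $z\in\X$
satisfies $D(z)>R$ and $|\xi_z|\le3R+D(z)$. This has negligible probability, by
Proposition \ref{prop:range} and Lemma \ref{lem:window} applied with $W=D$ and
$\alpha=1$. An infinite cluster would contain such a pair $x,x'$ for every large
$R$. Hence all the clusters are a.s.\ finite.

It remains to pass from the clusters to $\Sigma$. Suppose that two segments meet,
say $x(t)=y(s)$ with $s<t\le f(x)$ and $s\le f(y)$. If $s=f(y)$, then $h(y)$ passed
through this point before time $s$, so $h(y)\ne x$ and three lines would be
concurrent. Thus $s<f(y)$, and $(i)$ forces $t=f(x)$ and $y=h(x)$. So segments of
different clusters are disjoint. The union of the segments of one cluster is
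compact. The union of all the other segments is closed, since a bounded set meets
finitely many of them (Step 1). Each connected component of $\Sigma$ is therefore
included in the union of the segments of a single cluster, and is bounded. This
proves Theorem \ref{theo:perco}. \hfill$\square$

\begin{thebibliography}{10}

\bibitem{CDG}
D.~Coupier, D.~Dereudre, and J.-B. Gou\'er\'e.
\newblock Absence of percolation for infinite Poissonian systems of stopped paths.
\newblock arXiv:2409.15824, 2024.

\bibitem{CDL20}
D.~Coupier, D.~Dereudre, and S.~Le~Stum.
\newblock Absence of percolation for Poisson outdegree-one graphs.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et
Statistiques}, 56(2):1179--1202, 2020.

\bibitem{CDL21}
D.~Coupier, D.~Dereudre, and S.~Le~Stum.
\newblock Existence and percolation results for stopped germ-grain models with
unbounded velocities.
\newblock {\em Stochastic Processes and their Applications}, 142:549--579, 2021.
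arXiv:2001.08027.

\bibitem{DEL}
D.~J. Daley, S.~Ebert, and G.~Last.
\newblock Two lilypond systems of finite line-segments.
\newblock {\em Probability and Mathematical Statistics}, 36(2):221--246, 2016.

\bibitem{DL}
D.~J. Daley and G.~Last.
\newblock Descending chains, the lilypond model, and mutual-nearest-neighbour
matching.
\newblock {\em Advances in Applied Probability}, 37(3):604--628, 2005.

\bibitem{Gouere}
J.-B. Gou\'er\'e.
\newblock Subcritical regimes in the Poisson Boolean model of continuum
percolation.
\newblock {\em The Annals of Probability}, 36(4):1209--1220, 2008.

\bibitem{HM}
O.~H\"aggstr\"om and R.~Meester.
\newblock Nearest neighbor and hard sphere models in continuum percolation.
\newblock {\em Random Structures and Algorithms}, 9(3):295--315, 1996.

\bibitem{Hirsch}
C.~Hirsch.
\newblock On the absence of percolation in a line-segment based lilypond model.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et
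Statistiques}, 52(1):127--145, 2016. arXiv:1301.7279.

\bibitem{LP}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{LSS}
T.~Liggett, R.~Schonmann, and A.~Stacey.
\newblock Domination by product measures.
\newblock {\em The Annals of Probability}, 25(1):71--95, 1997.

\end{thebibliography}
\end{document}
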